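\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\g}{\gamma}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Ev}{\mathbf E}
\newcommand{\T}{\mathbb T}
\renewcommand{\S}{\mathbb S}
\newcommand{\U}{\mathbb U}
\newcommand{\I}{\mathfrak I}
\newcommand{\M}{\mathcal M_1(D_\infty)}
\newcommand{\vp}{\mathrm v_P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

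\begin{document}

\title[A short proof of weak quenched limits for paths]{A short proof of the
weak weak quenched limits for the paths of a transient, one-dimensional
random walk in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peterson and Samorodnitsky proved that, for a transient one-dimensional random
walk in a random environment with parameter $\k\in(0,2)$, the quenched law of
the rescaled path of hitting times converges in distribution to a random
probability measure on the Skorohod space. We give a short proof of this
theorem and of its counterpart for the position of the walk. We run several
walks in the same environment and compute their joint Laplace transform one
site at a time, by means of an exact identity. The only asymptotic information
on the environment that this requires is Kesten's tail estimate. Traps are
never located, and no coupling with exponential random variables, point process
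limit or mixing estimate is needed.
\end{abstract}

\maketitle

\section{Introduction and Notation}

An \emph{environment} is a sequence $\w=\{\w_x\}_{x\in\Z}\in[0,1]^\Z$. Given
$\w$, let $P_\w^x$ be the law of the Markov chain $\{X_j\}$ that starts at $x$
and steps from $y$ to $y+1$ with probability $\w_y$, and to $y-1$ otherwise.
When $\w$ is drawn from a distribution $P$, this chain is a random walk in a
random environment (RWRE). Its \emph{quenched} law is $P_\w=P_\w^0$ and its
\emph{averaged} law is $\P=\int P_\w\,P(d\w)$. The expectations belonging to
$P$, $P_\w$ and $\P$ are written $E_P$, $E_\w$ and $\E$, while $\Pv$ and $\Ev$
refer to auxiliary probability spaces. Put $\rho_x=(1-\w_x)/\w_x$ and
$T_x=\inf\{j\ge0:X_j=x\}$. The following hypotheses are in force throughout.

\begin{asm}
Under $P$, the $\w_x$ are independent and identically distributed.
\end{asm}
\begin{asm}
$E_P[\log\rho_0]$ exists and is negative.
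\end{asm}
\begin{asm}
The law of $\log\rho_0$ is non-lattice, and for some $\k\in(0,2)$ we have
$E_P[\rho_0^\k]=1$ and $E_P[\rho_0^\k\log\rho_0]<\infty$.
\end{asm}

Solomon \cite{Sol} showed that the walk is then transient to $+\infty$, with a
speed $\vp$ that is positive exactly when $\k>1$. Kesten, Kozlov and Spitzer
\cite{KKS} found the $\k$-stable averaged limit of $T_n$; see \cite{BK} for a
later approach through branching processes. In a fixed typical environment
there is no limit law \cite{PZ,Pet}. The quenched law of the normalized $T_n$
does, however, converge in distribution as a random probability measure. This
was proved by Peterson and Samorodnitsky \cite{PS13}, by Dolgopyat and
Goldsheid \cite{DG}, and by Enriquez, Sabot, Tournier and Zindy \cite{ESTZ}.
In \cite{PS12}, Peterson and Samorodnitsky extended this \emph{weak weak
quenched limit} to whole paths.

These four papers share a plan. One locates the deep traps, shows that they are
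asymptotically Poisson, approximates the time spent in each by an exponential
random variable, and bounds the fluctuations due to the remaining, dependent,
shallow traps. For paths, the last step also requires a maximal inequality
\cite[Appendix A]{PS12}. Our purpose is to prove the two main theorems of
\cite{PS12} without any of these steps.

\subsection{Main Results}
Let
\[
R_x=\sum_{j\ge x}\rho_x\cdots\rho_j,\qquad W_x=\sum_{j\le x}\rho_j\cdots\rho_x .
\]
All these random variables have the same law. By Kesten's theorem
(\cite{Kes}; see also \cite[Theorem 4.1]{Gol}), there is a $K\in(0,\infty)$ with
\begin{equation}\label{kesten}
P(R_0>y)\sim Ky^{-\k},\qquad y\to\infty .
\end{equation}
Define
\begin{equation}\label{lambda}
\l=2^\k\k K\,E_P\big[(1+R_0)^\k-R_0^\k\big]\in(0,\infty)
\end{equation}
and, when $\k=1$,
\begin{equation}\label{Ddef}
\begin{split}
D(y)&=1+2E_P\big[R_0\ind{R_0\le y}\big]-d_0,\\
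d_0&=K\,E_P\big[(2+2R_0)\log(2+2R_0)-2R_0\log(2R_0)\big].
\end{split}
\end{equation}
The expectations are finite by \eqref{kesten}, and $D(y)\sim2K\log y=\l\log y$.
The three regimes will be treated together with the help of the notation
\[
c=c_\e=\begin{cases}0&\k\in(0,1)\\ D(1/\e)&\k=1\\ 1/\vp&\k\in(1,2)\end{cases}
\qquad\text{and}\qquad
h(y)=\begin{cases}0&\k\in(0,1)\\ y\ind{y\le1}&\k=1\\ y&\k\in(1,2).\end{cases}
\]

Let $D_\infty$ be the space of real c\`adl\`ag functions on $[0,\infty)$ with
the Skorohod $M_1$-metric $d_\infty^{M_1}$, and give the space $\M$ of
probability measures on it the weak topology. Convergence in distribution is
denoted by $\Lra$. The path of hitting times is
\[
\T_\e(t)=\e^{1/\k}\big(T_{\fl{t/\e}}-c_\e\,t/\e\big),\qquad t\ge0 .
\]
To describe its limit, take a Poisson process $N=\sum_j\delta_{(y_j,t_j)}$ on
$(0,\infty)\times[0,\infty)$ with intensity $\l y^{-\k-1}dy\,dt$ and,
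independently, i.i.d.\ standard exponential random variables $\tau_j$. Set
\begin{equation}\label{Zdef}
Z(t)=\lim_{\eta\to0}\Big(\sum_jy_j\tau_j\ind{y_j>\eta,\,t_j\le t}
-\l t\int_\eta^\infty h(y)y^{-\k-1}dy\Big).
\end{equation}
This is the usual series construction of a stable L\'evy process, and the limit
exists almost surely, locally uniformly in $t$ \cite{Kal74}. The integral equals
$0$, $\log(1/\eta)$ or $\eta^{1-\k}/(\k-1)$ in the three regimes. Hence
$\mu_{\l,\k}=\Pv(Z\in\cdot\mid N)$ is the random probability measure that bears
this name in \cite{PS12}.

\begin{thm}\label{Tthm}
Let $m_\e=P_\w(\T_\e\in\cdot)$. Then $m_\e\Lra\mu_{\l,\k}$ in $\M$ as $\e\to0$.
\end{thm}

For the position of the walk, let $n=n_\e$ be $\e^{-\k}$, $\delta(1/\e)$ or
$\vp/\e$ according as $\k<1$, $\k=1$ or $\k>1$. Here $\delta$ is any function
tending to infinity with $\delta(y)D(\delta(y))=y+o(\delta(y))$, for instance
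the generalized inverse of $u\mapsto uD(u)$. Put
\[
\chi_\e(t)=\begin{cases}
X_{\fl{t/\e}}/n&\k\in(0,1)\\
(X_{\fl{t/\e}}-nt)\big/(\e n^{1+1/\k})&\k\in[1,2).
\end{cases}
\]
For an unbounded non-decreasing path $x$ with $x(0)=0$, write
$\I x(t)=\sup\{u\ge0:x(u)\le t\}$.

\begin{thm}\label{Xthm}
\textbf{(a)} The following limits hold in $\P$-probability as $\e\to0$. If
$\k\in(0,1)$, then $\chi_\e-\I\T_{1/n}\to0$ uniformly on compact sets. If
$\k\in[1,2)$, then $d_\infty^{M_1}(\chi_\e,-\T_{1/n})\to0$.

\textbf{(b)} The quenched law $P_\w(\chi_\e\in\cdot)$ converges in distribution
in $\M$ to $\Pv(\I Z\in\cdot\mid N)$ if $\k\in(0,1)$, and to
$\Pv(-Z\in\cdot\mid N)$ if $\k\in[1,2)$.
\end{thm}

\begin{rem}
In \cite{PS12}, $\l$ and $D$ are expressed through the ladder locations of the
environment. We check in Appendix \ref{app} that the two values of $\l$ are
equal and that the two functions $D$ differ by $o(1)$, which affects neither
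theorem. Thus the statements above are exactly those of \cite{PS12}. Their
proofs do not use the appendix. Goldie's formula for $K$ turns \eqref{lambda}
into $\l=2^\k\k^2K^2E_P[\rho_0^\k\log\rho_0]$, the intensity computed in
\cite{ESTZ}.
\end{rem}

The proof of Theorem \ref{Tthm} runs as follows. It is enough to find the
averaged limit of $k$ walks in a common environment. Cutting $\Z$ into blocks of
length about $\e^{-1/2}$ turns their hitting times into sums of i.i.d.\ vectors,
so that only the Laplace transform of one block is needed. We compute this
transform from the exact recursion \eqref{identity}, which adds one site at a
time. The recursion rests on the fact that the total number of steps from $x$ to
$x-1$ is geometric with mean $R_x$, and $R_x$ is independent of the environment
to the left of $x$. This geometric law is the source of the exponential random
variables in \eqref{Zdef}.

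Several of the ideas involved are borrowed. Testing a random measure on
conditionally independent samples is standard in the theory of exchangeability
\cite{Ald}. Counts of left steps were used in \cite{KKS}, and geometric total
occupation times in \cite{DG}. Blocking followed by a telescoping sum of
transforms is the method of Jakubowski \cite{Jak} and of Bartkiewicz,
Jakubowski, Mikosch and Wintenberger \cite{BJMW} for stationary sequences.
There it is combined with mixing and anti-clustering conditions, which we shall
not have to verify. Differences of moments as in \eqref{lambda} occur in
\cite{Gol,BJMW}. The matching of graphs in Proposition \ref{compare} is adapted
from \cite{PS12}, as is the use of the running maximum in
Section \ref{position}.

\section{Random Environment and Left Excursions}\label{env}

Fix $\g$ with $\k/2<\g<\k\wedge1$, and write
\[
s=\e^{1/\k},\qquad r=\lceil\e^{-1/2}\rceil .
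\]
Since $2\g>\k$, $\g<1$ and $c=O(\log(1/\e))$, we have as $\e\to0$
\begin{equation}\label{scales}
s^{2\g}=o(\e),\qquad rs^\g\to0,\qquad s^\g=o(r\e),\qquad s(1+|c|)=o(s^\g).
\end{equation}
Error terms will be bounded using the subadditivity of $y\mapsto y^\g$ and the
inequalities $1-e^{-y}\le y\wedge1\le y^\g$, $y\ge0$. Jensen's inequality gives
$\varrho:=E_P[\rho_0^\g]<1$, and so $R_x$ and $W_x$ have finite moments of order
$\g$. The letter $C$ denotes constants that do not depend on $\e$, $x$ or $\w$,
and $\theta$ is the shift, $(\theta\w)_x=\w_{x+1}$.

We use two classical formulas for birth and death chains (see \cite{Zei}):
\begin{equation}\label{classical}
E_\w^{x-1}[T_x]=1+2W_{x-1},\qquad P_\w^x(T_{x-1}<\infty)=\frac{R_x}{1+R_x}.
\end{equation}
When $\k>1$, Solomon's formula for the speed reads $1/\vp=1+2E_P[R_0]$.

For $x\ge0$, let $U_x$ be the number of steps that the walk ever makes from $x$
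to $x-1$. Each of them begins an excursion that ends at the next visit to $x$.
Let $\xi_{x,1},\xi_{x,2},\dots$ be the durations of these excursions, and let
$B_x=\sum_{j\le U_x}\xi_{x,j}$. By the strong Markov property and
\eqref{classical}, under $P_\w$ we may regard $T_x$, $U_x$ and the $\xi_{x,j}$
as independent. The $\xi_{x,j}$ are copies of a random variable $\xi_x\ge2$
distributed as $1+T_x$ under $P_\w^{x-1}$, and $U_x$ is geometric with mean
$R_x$. Thus
\begin{equation}\label{geometric}
E_\w[\xi_x]=2+2W_{x-1},\qquad E_\w[v^{U_x}]=\frac1{1+R_x(1-v)},\quad v\in[0,1].
\end{equation}
The quenched laws of $T_x$ and $\xi_x$ are measurable with respect to
$\mathcal F_x=\sigma(\w_y:y<x)$, whereas $R_x$ is independent of $\mathcal F_x$.
Since $E_\w[B_x]=2(1+W_{x-1})R_x$, Jensen's inequality under $P_\w$ gives
\begin{equation}\label{moments}
\E[B_x^\g]\le C,\qquad \E[T_x^\g]\le Cx .
\end{equation}

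Finally, put $H_x=T_x-x+B_x$. Note that $T_x+B_x$ counts all the steps ever made
along edges of $(-\infty,x]$, and that for $x\ge1$ the edge $\{x-1,x\}$ is
crossed $1+2U_x$ times. Hence $H_x-H_{x-1}=2U_x$, that is,
\begin{equation}\label{Hx}
H_x=T_x-x+\sum_{j\le U_x}\xi_{x,j},\qquad
H_{x-1}=T_x-x+\sum_{j\le U_x}(\xi_{x,j}-2),\qquad x\ge1 .
\end{equation}

\section{Topological Preliminaries}

The completed graph of a c\`adl\`ag path is its graph with the jumps filled in
by vertical segments. The distance $d_t^{M_1}(x,y)$ is the infimum, over all
continuous order-preserving parametrizations of the two completed graphs over
$[0,t]$, of the largest discrepancy in either coordinate. It is at most the
uniform distance on $[0,t]$, and
$d_\infty^{M_1}=\int_0^\infty e^{-t}(d_t^{M_1}\wedge1)\,dt$. This metric is
separable, and its topology is weaker than the $J_1$-topology \cite{Whi}. We
need three known facts, none of which involves the RWRE.

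\begin{lem}\label{replica}
Let $\mu_\e$ and $\mu$ be random elements of $\M$. If
$\Ev[\mu_\e^{\otimes k}]\to\Ev[\mu^{\otimes k}]$ weakly on $D_\infty^k$ for
every $k\ge1$, then $\mu_\e\Lra\mu$.
\end{lem}
\begin{proof}
Since $D_\infty$ is separable, there are continuous $f_j:D_\infty\to[0,1]$ such
that $m\mapsto(\int f_j\,dm)_{j\ge1}$ is a homeomorphism of $\M$ onto a subset
of $[0,1]^{\mathbb N}$ \cite[Section II.6]{Par}. By hypothesis, all mixed
moments of the image of $\mu_\e$ converge to those of the image of $\mu$. So the
images converge in distribution in the compact space $[0,1]^{\mathbb N}$, and
therefore also in the subset in which they all lie.
\end{proof}

\begin{lem}\label{skorohod}
Let $\mathbf Z$ be a L\'evy process in $\R^k$ with
$\Ev[e^{-z\cdot\mathbf Z(1)}]=e^{\psi(z)}<\infty$ for $z\in[0,\infty)^k$. For
each $\e$ let $V_{\e,1},V_{\e,2},\dots$ be i.i.d.\ in $\R^k$. Suppose that
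$0<t_\e\to0$ and
\[
\log\Ev[e^{-z\cdot V_{\e,1}}]=t_\e(\psi(z)+o(1)),\qquad z\in[0,\infty)^k .
\]
Then $t\mapsto\sum_{j\le t/t_\e}V_{\e,j}$ converges in distribution to
$\mathbf Z$ in the $J_1$-topology.
\end{lem}
\begin{proof}
Let $J=\fl{1/t_\e}$. The Laplace transform of $\sum_{j\le J}V_{\e,j}$ converges
to that of $\mathbf Z(1)$ on $[0,\infty)^k$. Multiply all these laws by
$e^{-(y_1+\dots+y_k)}$ and normalize. The resulting laws have moment generating
functions that converge near the origin, so they converge weakly. Hence the
original laws converge vaguely, and so weakly, to the law of $\mathbf Z(1)$.
Skorohod's theorem (\cite{Sko}; \cite[Theorem 16.14]{Kal}) states that, for
i.i.d.\ summands, $\sum_{j\le J}V_{\e,j}\Lra\mathbf Z(1)$ implies the
$J_1$-convergence of $t\mapsto\sum_{j\le Jt}V_{\e,j}$ to $\mathbf Z$. It remains
to note that $Jt_\e\to1$.
\end{proof}

\begin{lem}[Corollary 13.6.4 and Theorem 13.7.1 in \cite{Whi}]\label{inverse}
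Let $x_j\in D_\infty$ be non-decreasing and unbounded, with $x_j(0)=0$, and let
$\id(t)=t$.
\begin{enumerate}
\item If $x_j\to x$ in $D_\infty$, where $x$ is strictly increasing and
unbounded, then $\I x_j\to\I x$ uniformly on compact sets.
\item If $\alpha_j\to\infty$ and $\alpha_j(x_j-\id)\to x$ in $D_\infty$, where
$x(0)=0$, then $\alpha_j(\I x_j-\id)\to-x$ in $D_\infty$.
\end{enumerate}
\end{lem}

The last lemma is needed only for Theorem \ref{Xthm}.

\section{Comparison with sums of independent crossing times}

For $j\ge1$, let $Y_j$ be the number of steps made along edges of $[(j-1)r,jr]$
between times $T_{(j-1)r}$ and $T_{jr}$. The other steps in this period belong
to excursions to the left of $(j-1)r$, so
\begin{equation}\label{cut}
0\le T_{jr}-T_{(j-1)r}-Y_j\le B_{(j-1)r}.
\end{equation}
Under $P_\w$ the $Y_j$ are independent, and $Y_j$ is distributed as the time to
cross the block for the walk reflected at its left end. This distribution is a
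function, the same for all $j$, of $(\w_x:(j-1)r<x<jr)$. Define
\[
\S_\e(t)=s\sum_{j\le t/(r\e)}(Y_j-rc).
\]

Now fix $k\ge1$ and extend $P_\w$ and $\P$ to carry $k$ walks that are
independent given $\w$. We distinguish them by superscripts. By the above, the
vectors $(Y_j^1,\dots,Y_j^k)$, $j\ge1$, are i.i.d.\ under $\P$. For
$z\in[0,\infty)^k$ let $|z|=\sum_iz_i$ and
\begin{equation}\label{Psidef}
\pi(z)=\prod_{i=1}^k\frac1{1+z_i},\qquad
\Psi(z)=\int_0^\infty\big(\pi(yz)-1+|z|h(y)\big)y^{-\k-1}dy .
\end{equation}
Theorem \ref{Tthm} follows from the next two propositions.

\begin{prop}\label{block}
For every $z\in[0,\infty)^k$, as $\e\to0$,
\[
\log\E\Big[\exp\Big(-s\sum_{i=1}^kz_i(Y_1^i-rc)\Big)\Big]
=r\e\big(\l\Psi(z)+o(1)\big).
\]
\end{prop}

\begin{prop}\label{compare}
As $\e\to0$, $d_\infty^{M_1}(\T_\e,\S_\e)\to0$ in $\P$-probability.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Tthm}]
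Construct $Z^1,\dots,Z^k$ by \eqref{Zdef} from the same $N$ and from independent
sequences of exponentials. Then $\mathbf Z=(Z^1,\dots,Z^k)$ is a L\'evy process
with law $\Ev[\mu_{\l,\k}^{\otimes k}]$. Since $\pi$ is the joint Laplace
transform of $k$ independent standard exponentials,
\[
\Ev[e^{-z\cdot\mathbf Z(1)}]=e^{\l\Psi(z)}.
\]
Indeed, before the limit in \eqref{Zdef} this is the exponential formula for
Poisson processes, with the integral in $\Psi$ restricted to $(\eta,\infty)$.
The same formula at $2z$ gives the uniform integrability needed to let
$\eta\to0$.

Proposition \ref{block} and Lemma \ref{skorohod}, with $t_\e=r\e$, show that
$(\S_\e^1,\dots,\S_\e^k)\Lra\mathbf Z$ under $\P$ in the $J_1$-topology, and
hence in $D_\infty^k$. By Proposition \ref{compare} the same is true of
$(\T_\e^1,\dots,\T_\e^k)$, whose law is $E_P[m_\e^{\otimes k}]$. Since $k$ is
arbitrary, Lemma \ref{replica} applies.
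\end{proof}

We prove Proposition \ref{compare} here and Proposition \ref{block} in the next
section.

\begin{proof}[Proof of Proposition \ref{compare}]
By bounded convergence it suffices to treat $d_t^{M_1}$ for a fixed $t$. Let
$J=\fl{t/(r\e)}\le tr$ and $\U_\e(u)=s(T_{r\fl{u/(r\e)}}-cu/\e)$. By \eqref{cut},
\begin{equation}\label{US}
\sup_{u\le t}|\U_\e(u)-\S_\e(u)|\le sr|c|+s\sum_{0\le j<J}B_{jr}.
\end{equation}
Next, the non-decreasing step functions $u\mapsto sT_{\fl{u/\e}}$ and
$u\mapsto sT_{r\fl{u/(r\e)}}$ agree at the multiples of $r\e$. Between two
consecutive multiples we can therefore traverse their completed graphs at equal
heights. Over the remaining interval $[Jr\e,t]$ we traverse them in any way. The
time coordinates then never differ by more than $r\e$, so subtracting $scu/\e$
from both functions adds at most $sr|c|$ to the difference in heights. Thus
\begin{equation}\label{TU}
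d_t^{M_1}(\T_\e,\U_\e)\le r\e+sr|c|+s(T_{(J+1)r}-T_{Jr}).
\end{equation}
Under $\P$, the difference $T_{(J+1)r}-T_{Jr}$ has the law of $T_r$. By
\eqref{moments}, the random terms on the right of \eqref{US} and \eqref{TU} have
$\g$-th moments $O(rs^\g)$. By \eqref{scales}, these moments and the
deterministic terms all tend to zero.
\end{proof}

\section{The Laplace transform of one crossing time}\label{laplace}

Fix $z\in[0,\infty)^k$ and let
\[
F_x=E_P\Big[\prod_{i=1}^kE_\w[e^{-sz_iH_x}]\Big],\qquad
G_x=\prod_{i=1}^kE_\w[e^{-sz_i(T_x-x)}],\qquad L(u)=E_P[\pi(R_0u)].
\]
Define $\mathcal F_x$-measurable vectors $a_x,b_x\in[0,\infty)^k$ by
\[
s\,a_{x,i}=1-E_\w[e^{-sz_i(\xi_x-2)}],\qquad s\,b_{x,i}=1-E_\w[e^{-sz_i\xi_x}].
\]
By \eqref{Hx} and \eqref{geometric}, for $x\ge1$,
\[
\prod_{i=1}^kE_\w[e^{-sz_iH_x}]=G_x\,\pi(sR_xb_x),\qquad
\prod_{i=1}^kE_\w[e^{-sz_iH_{x-1}}]=G_x\,\pi(sR_xa_x).
\]
Since $R_x$ is independent of $(G_x,a_x,b_x)$, we obtain the identity on which
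the whole proof is based:
\begin{equation}\label{identity}
F_x-F_{x-1}=E_P[G_x\Delta_x],\qquad\text{where }
\Delta_x=L(sb_x)-L(sa_x)=\Delta_0\circ\theta^x .
\end{equation}
The factor $G_x$ is close to $1$ throughout a block, so the task is to
understand the single random variable $\Delta_0$.

Write $a=a_0$, $b=b_0$ and $W=W_{-1}$. We have $E_\w[\xi_0-2]=2W$ and
$b_i-a_i=z_iE_\w\int_{\xi_0-2}^{\xi_0}e^{-sz_iv}dv$. Dominated convergence and
Jensen's inequality therefore give, $P$-a.s.,
\begin{equation}\label{ab}
0\le a_i\le2z_iW,\qquad \lim_{\e\to0}a_i=2z_iW,\qquad
2z_ie^{-2sz_i(1+W)}\le b_i-a_i\le2z_i .
\end{equation}
Also, $\pi$ is a $C^1$ function from $[0,\infty)^k$ to $[0,1]$ with
\begin{equation}\label{pi}
\pi(0)=1,\qquad e^{-2|u|}\le-\partial_i\pi(u)\le1 .
\end{equation}
The next lemma uses no properties of $a$, $b$ and $\pi$ other than these.

\begin{lem}\label{site}
As $\e\to0$, the random variable
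$\Gamma_\e=\e^{-1}\big(\Delta_0+s|z|(c-1)\big)$ converges in $L^1(P)$ to a limit
with mean $\l\Psi(z)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{block}]
All estimates below are uniform in $x\le r$. By \eqref{moments},
\begin{equation}\label{FG}
0\le1-F_x\le C(1+x)s^\g,\qquad 0\le E_P[G_x]-F_x\le Cs^\g .
\end{equation}
In particular, $F_x\to1$ and $E_P[1-G_x]\to0$. Since $0\le G_x\le1$ and $P$ is
shift invariant, the $L^1$-convergence in Lemma \ref{site} implies that
$E_P[G_x\,\Gamma_\e\circ\theta^x]\to\l\Psi(z)$. Put $\sigma=s|z|(c-1)$, which is
$o(s^\g)$. From \eqref{identity}, \eqref{FG} and $s^{2\g}=o(\e)$ we get
\[
F_x-F_{x-1}=-\sigma E_P[G_x]+\e E_P[G_x\,\Gamma_\e\circ\theta^x]
=-\sigma F_x+\e\l\Psi(z)+o(\e).
\]
Divide by $F_x$ and take logarithms. Because $\sigma^2=o(\e)$, this yields
\[
\log F_x-\log F_{x-1}=-\sigma+\e\l\Psi(z)+o(\e).
\]
Summing over $1\le x\le r$, and using $\log F_0=O(s^\g)=o(r\e)$, we find
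\[
\log F_r+r\sigma=r\e\big(\l\Psi(z)+o(1)\big).
\]
Finally, $Y_1\ge r$ and $0\le H_r-(Y_1-r)\le B_0+B_r$ by \eqref{cut}. So
$\E[\exp(-s\sum_iz_i(Y_1^i-r))]=F_r+O(s^\g)$, and the logarithm in the
proposition equals $\log F_r+r\sigma+o(r\e)$.
\end{proof}

To prove Lemma \ref{site} we shall use dominated convergence, with the
dominating function
\[
g(y)=\begin{cases}y\wedge1&\k\in(0,1)\\ y^{1+\g}\wedge1&\k=1\\
y^{1+\g}\wedge y&\k\in(1,2).\end{cases}
\]
It is non-decreasing, and $\int_0^\infty g(y)y^{-\k-1}dy<\infty$ because
$1+\g>\k$.

\begin{lem}\label{tail}
Let $V\ge0$ satisfy $\Pv(V>y)\sim K'y^{-\k}$ with $K'>0$. Then
$\sup_\e\e^{-1}\Ev[g(sV)]<\infty$. Suppose moreover that $|f_\e|\le Cg$, and that
$f_\e(y_\e)\to f(y)$ whenever $y_\e\to y\in(0,\infty)\setminus\{1\}$. Then
\[
\e^{-1}\Ev[f_\e(sV)]\to\k K'\int_0^\infty f(y)y^{-\k-1}dy .
\]
\end{lem}
\begin{proof}
Realize $V$ as a non-increasing function $q$ on $(0,1)$ with Lebesgue measure.
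Then $q(v)\le Cv^{-1/\k}$, and $q(v)\sim(K'/v)^{1/\k}$ as $v\to0$. In the formula
\[
\e^{-1}\Ev[f_\e(sV)]=\int_0^{1/\e}f_\e\big(sq(\e v)\big)\,dv,
\]
the integrand is dominated by the integrable function $Cg(Cv^{-1/\k})$ and
converges a.e.\ to $f((K'/v)^{1/\k})$. The substitution $y=(K'/v)^{1/\k}$ gives
the stated limit. The same domination, for $f_\e=g$, gives the first claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{site}]
Let $\ell=s^{-1}E_P[h(sR_0)]$ and, for fixed $\w$,
\[
f_\e(y)=\pi(yb)-\pi(ya)+|b-a|h(y),\qquad
I_\e=\e^{-1}\int f_\e(sy)\,P(R_0\in dy).
\]
Then $\Delta_0=\e I_\e-s\ell|b-a|$, so that
\begin{equation}\label{three}
\Gamma_\e=I_\e+\frac{s\ell}{\e}\big(2|z|-|b-a|\big)+\frac s\e(c-1-2\ell)|z| .
\end{equation}
Since $\ell=O(\log(1/\e))$, \eqref{ab} shows that the second term is at most
$C\e^{-1}s^{2\g}(1+W)^\g$ in absolute value, which tends to $0$ in $L^1(P)$. The
third term equals $-s^{1-\k}|z|$ if $\k<1$, $-d_0|z|$ if $\k=1$, and $0$ if
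$\k>1$. Its limit is thus $-d_0|z|$ if $\k=1$ and $0$ otherwise.

We turn to $I_\e$. Integrating \eqref{pi} along the segment from $ya$ to $yb$
gives
\[
y|b-a|e^{-2y|b|}\le\pi(ya)-\pi(yb)\le\big(y|b-a|\big)\wedge1 .
\]
Here $|b-a|\le2|z|$ and $|b|\le2|z|(1+W)$. Hence $|f_\e(y)|\le C(y\wedge1)$ where
$h(y)=0$, and $|f_\e(y)|\le Cy\min\{1,(1+W)^\g y^\g\}$ where $h(y)=y$. In every
case
\[
|f_\e|\le C(1+W)^\g g .
\]
By \eqref{ab}, $a\to2Wz$ and $b\to(2+2W)z$. Lemma \ref{tail} and \eqref{kesten}
now show that $|I_\e|\le C(1+W)^\g$ and that
\[
I_\e\to\k K\big[\Psi((2+2W)z)-\Psi(2Wz)\big]
\]
almost surely, hence also in $L^1(P)$. A change of variables in \eqref{Psidef}
gives, for $w\ge0$ and with $0\log0=0$,
\[
\Psi(wz)=w^\k\Psi(z)+\ind{\k=1}|z|\,w\log w .
\]
Since $W$ has the law of $R_0$, it follows from \eqref{lambda} and \eqref{Ddef}
that the limit of $I_\e$ has mean $\l\Psi(z)$ if $\k\ne1$, and
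$\l\Psi(z)+d_0|z|$ if $\k=1$. In the latter case the extra term cancels the
third term of \eqref{three}.
\end{proof}

This completes the proof of Theorem \ref{Tthm}.

\section{From the hitting times to the position of the random walk}
\label{position}

\begin{proof}[Proof of Theorem \ref{Xthm}]
Let $X_j^*=\max_{i\le j}X_i$. By \eqref{classical} and the relation
$R_x=\rho_x(1+R_{x+1})$,
\[
P_\w(T_{-l}<\infty)=\prod_{x=-l+1}^0\frac{R_x}{1+R_x}
\le\rho_{-l+1}\cdots\rho_0(1+R_1),
\]
and so $\P(T_{-l}<\infty)\le C\varrho^l$. If $X_j^*-X_j\ge l$ for some
$j\le t/\e$, then for some $0\le x\le t/\e$ the walk visits $x-l$ after time
$T_x$. This has probability at most $C(1+t/\e)\varrho^l$. Thus
$\max_{j\le t/\e}(X_j^*-X_j)=O(\log(1/\e))$ in probability. The factor that
multiplies $X_{\fl{t/\e}}$ in $\chi_\e$ is $o(1/\log(1/\e))$. In proving (a) we
may therefore replace $X_{\fl{t/\e}}/n$ by
\[
(X^*_{\fl{t/\e}}+1)/n=\I x_\e(t),\qquad\text{where } x_\e(t)=\e T_{\fl{nt}} .
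\]

\textbf{Case I: $\k\in(0,1)$.} Here $x_\e=\T_{1/n}$, so the replacement turns
$\chi_\e$ into $\I\T_{1/n}$, and (a) follows.

\textbf{Case II: $\k\in[1,2)$.} Let $\alpha=1/(\e n^{1/\k})$, which tends to
infinity. The replacement turns $\chi_\e$ into $\alpha(\I x_\e-\id)$. The choice
of $n$ gives
\[
\alpha(x_\e-\id)=\T_{1/n}+o(1)\,\id ,
\]
and this converges in distribution to $Z$ under $\P$, by the case $k=1$ of the
proof of Theorem \ref{Tthm}. By the Skorohod representation theorem and
Lemma \ref{inverse}(2), the distance between $\alpha(\I x_\e-\id)$ and
$-\alpha(x_\e-\id)$ tends to $0$ in probability. This proves (a).

For (b), recall that $(\T_{1/n}^i)_{i\le k}\Lra(Z^i)_{i\le k}$ for every $k$. If
$\k\ge1$, part (a) gives $(\chi_\e^i)_{i\le k}\Lra(-Z^i)_{i\le k}$. If $\k<1$,
each $Z^i$ is a stable subordinator, hence strictly increasing and unbounded.
Part (a) and Lemma \ref{inverse}(1) then give
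$(\chi_\e^i)_{i\le k}\Lra(\I Z^i)_{i\le k}$. In both cases Lemma \ref{replica}
finishes the proof.
\end{proof}

\appendix
\section{Identification of the constants}\label{app}

The constants in \cite{PS12} are defined in terms of
\[
\nu=\inf\{j\ge1:\rho_0\cdots\rho_{j-1}<1\},\qquad
\mathcal R=\{\rho_j\cdots\rho_{-1}<1\text{ for all }j\le-1\},
\]
the measure $Q=P(\cdot\mid\mathcal R)$, the mean $\bar\nu=E_Q[\nu]$ and the
random variable $\beta=E_\w[T_\nu]$. The intensity there is $C_0\k/\bar\nu$,
where $C_0>0$ is defined by
\begin{equation}\label{C0}
Q(\beta>y)\sim C_0y^{-\k}
\end{equation}
(see \cite[Theorem 1.4]{PZ}), and the centering function for $\k=1$ is
$E_Q[\beta\ind{\beta\le y}]/\bar\nu$. To compare these with ours, we repeat the
telescoping of Section \ref{laplace} for quenched means and stop it at $\nu$.

\begin{lem}
We have $\l=C_0\k/\bar\nu$. If $\k=1$, then
$D(y)-E_Q[\beta\ind{\beta\le y}]/\bar\nu\to0$ as $y\to\infty$.
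\end{lem}

\begin{proof}
On $\mathcal R$, $\nu$ is the first return time of the ergodic shift $\theta$ to
$\mathcal R$. So $Q$ is invariant under $\theta^\nu$, and Kac's formula
$E_Q[\sum_{x=1}^\nu\phi\circ\theta^x]=\bar\nu E_P[\phi]$ holds for
$\phi\in L^1(P)$. Since $Q(\nu>j)\le\varrho^j$, all moments of $\nu$ are finite.
For $p\ge1$ the definition of $\mathcal R$ gives
$E_Q[(\rho_{-j}\cdots\rho_{-1})^p]\le\varrho^j/P(\mathcal R)$. By Minkowski's
inequality, all moments of $W_{-1}$, and hence of $W_{\nu-1}$, are finite under
$Q$. H\"older's inequality and \eqref{C0} then give
\begin{equation}\label{holder}
E_Q\big[\beta^\g(\nu+W_{\nu-1})\big]<\infty .
\end{equation}

Take $k=1$, $z=1$, $\pi(u)=e^{-u}$, $a_x=2W_{x-1}$ and $b_x=2+2W_{x-1}$, and
define $L$, $\Psi$ and $\Delta_x$ from these as before. Conditions \eqref{ab}
and \eqref{pi} hold, so Lemma \ref{site} applies. Let $M_x=e^{-sE_\w[H_x]}$, and
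now let $G_x=e^{-s(E_\w[T_x]-x)}$. By \eqref{Hx}, $M_x=G_x\pi(sR_xb_x)$ and
$M_{x-1}=G_x\pi(sR_xa_x)$. For $x\ge1$ the events $\mathcal R$ and $\{\nu\ge x\}$
belong to $\mathcal F_x$. Therefore
\[
E_Q[M_\nu-M_0]=E_Q\Big[\sum_{x=1}^\nu G_x\Delta_x\Big]
=\bar\nu E_P[\Delta_0]+O(s^{2\g}).
\]
The second equality follows from Kac's formula, \eqref{holder}, and the bounds
$|\Delta_x|\le E_P[(2sR_0)^\g]$ and $1-G_x\le(s\beta)^\g$ for $x\le\nu$.

On the other hand, $M_\nu=G_\nu\cdot(M_0\circ\theta^\nu)$ and
$1-M_0\circ\theta^\nu\le(2s(1+W_{\nu-1})R_\nu)^\g$, where $R_\nu$ has the law of
$R_0$ and is independent of $(\beta,W_{\nu-1})$. The invariance of $Q$ and
\eqref{holder} give
\[
E_Q[M_\nu-M_0]=E_Q\big[(G_\nu-1)(M_0\circ\theta^\nu)\big]
=E_Q[G_\nu]-1+O(s^{2\g}).
\]
Moreover, $G_\nu=e^{-s(\beta-\nu)}$ satisfies
$s\nu e^{-s\beta}\le G_\nu-e^{-s\beta}\le s\nu$, so that
$E_Q[G_\nu]=E_Q[e^{-s\beta}]+s\bar\nu+O(s^{2\g})$. Combining these relations with
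Lemma \ref{site}, we obtain
\[
E_Q[e^{-s\beta}]-1=-s\bar\nu c+\e\l\bar\nu\Psi(1)+o(\e).
\]
By \eqref{C0} and Lemma \ref{tail} with $f_\e(y)=e^{-y}-1+h(y)$, the left side
also equals $-E_Q[h(s\beta)]+\e\k C_0\Psi(1)+o(\e)$. Hence
\begin{equation}\label{match}
\e^{-1}\big(s\bar\nu c-E_Q[h(s\beta)]\big)\to(\l\bar\nu-\k C_0)\Psi(1).
\end{equation}

If $\k<1$, the left side of \eqref{match} is zero. If $\k>1$, it is a constant
multiple of $s/\e$, which tends to infinity, so it must again be zero. In both
cases $\Psi(1)\ne0$, because its integrand has constant sign, and so
$\l\bar\nu=\k C_0$. If $\k=1$, the left side is
$\bar\nu D(1/\e)-E_Q[\beta\ind{\beta\le1/\e}]$, which equals
$(\l\bar\nu-C_0+o(1))\log(1/\e)$. This forces $\l\bar\nu=C_0$, and then the limit
in \eqref{match} is zero, as claimed.
\end{proof}

\begin{thebibliography}{BJMW11}

\bibitem[Ald85]{Ald}
D.~J. Aldous.
Exchangeability and related topics.
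In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIII}, volume 1117 of
\emph{Lecture Notes in Math.}, pages 1--198. Springer, 1985.

\bibitem[BJMW11]{BJMW}
K.~Bartkiewicz, A.~Jakubowski, T.~Mikosch, and O.~Wintenberger.
Stable limits for sums of dependent infinite variance random variables.
\emph{Probab. Theory Related Fields}, 150:337--372, 2011.

\bibitem[BK20]{BK}
B.~Basrak and P.~Kevei.
Limit theorems for branching processes with immigration in a random environment.
arXiv:2002.00634, 2020.

\bibitem[DG12]{DG}
D.~Dolgopyat and I.~Goldsheid.
Quenched limit theorems for nearest neighbour random walks in 1D random
environment.
\emph{Comm. Math. Phys.}, 315:241--277, 2012.

\bibitem[ESTZ13]{ESTZ}
N.~Enriquez, C.~Sabot, L.~Tournier, and O.~Zindy.
Quenched limits for the fluctuations of transient random walks in random
environment on $\Z$.
\emph{Ann. Appl. Probab.}, 23(3):1148--1187, 2013.

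\bibitem[Gol91]{Gol}
C.~M. Goldie.
Implicit renewal theory and tails of solutions of random equations.
\emph{Ann. Appl. Probab.}, 1(1):126--166, 1991.

\bibitem[Jak97]{Jak}
A.~Jakubowski.
Minimal conditions in $p$-stable limit theorems II.
\emph{Stochastic Process. Appl.}, 68:1--20, 1997.

\bibitem[Kal74]{Kal74}
O.~Kallenberg.
Series of random processes without discontinuities of the second kind.
\emph{Ann. Probab.}, 2:729--737, 1974.

\bibitem[Kal02]{Kal}
O.~Kallenberg.
\emph{Foundations of Modern Probability}. Springer, second edition, 2002.

\bibitem[Kes73]{Kes}
H.~Kesten.
Random difference equations and renewal theory for products of random matrices.
\emph{Acta Math.}, 131:207--248, 1973.

\bibitem[KKS75]{KKS}
H.~Kesten, M.~V. Kozlov, and F.~Spitzer.
A limit law for random walk in a random environment.
\emph{Compositio Math.}, 30:145--168, 1975.

\bibitem[Par67]{Par}
K.~R. Parthasarathy.
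\emph{Probability Measures on Metric Spaces}. Academic Press, 1967.

\bibitem[Pet09]{Pet}
J.~Peterson.
Quenched limits for transient, ballistic, sub-Gaussian one-dimensional random
walk in random environment.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45(3):685--709, 2009.

\bibitem[PS12]{PS12}
J.~Peterson and G.~Samorodnitsky.
Weak weak quenched limits for the path-valued processes of hitting times and
positions of a transient, one-dimensional random walk in a random environment.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 9(2):531--569, 2012.
arXiv:1112.3919.

\bibitem[PS13]{PS13}
J.~Peterson and G.~Samorodnitsky.
Weak quenched limiting distributions for transient one-dimensional random walk
in a random environment.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49(3):722--752, 2013.

\bibitem[PZ09]{PZ}
J.~Peterson and O.~Zeitouni.
Quenched limits for transient, zero speed one-dimensional random walk in random
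environment.
\emph{Ann. Probab.}, 37(1):143--188, 2009.

\bibitem[Sko57]{Sko}
A.~V. Skorohod.
Limit theorems for stochastic processes with independent increments.
\emph{Teor. Veroyatnost. i Primenen.}, 2(2):145--177, 1957.

\bibitem[Sol75]{Sol}
F.~Solomon.
Random walks in a random environment.
\emph{Ann. Probab.}, 3:1--31, 1975.

\bibitem[Whi02]{Whi}
W.~Whitt.
\emph{Stochastic-Process Limits}. Springer, 2002.

\bibitem[Zei04]{Zei}
O.~Zeitouni.
Random walks in random environment.
In \emph{Lectures on Probability Theory and Statistics}, volume 1837 of
\emph{Lecture Notes in Math.}, pages 189--312. Springer, 2004.

\end{thebibliography}

\end{document}
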